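\documentclass[12pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{hyperref}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Tan}{\operatorname{Tan}}
\newcommand{\sEnd}{\mathcal{E}\!\mathit{nd}}
\newcommand{\sHom}{\mathcal{H}\!\mathit{om}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Semistable sheaves without cohomology]{Semistable sheaves without
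cohomology\\on reducible and nonreduced curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a projective curve $X$, possibly reducible and nonreduced, we study the
theta locus in the moduli stack of semistable sheaves on $X$ with Euler
characteristic zero. We show that this locus contains no irreducible component
of the stack if $X$ has embedding dimension at most two outside a finite set.
This covers sheaves of all ranks on all reduced curves and on all curves lying
on smooth surfaces, in any characteristic. The statement is false in embedding
dimension three.
\end{abstract}

\maketitle

\section{Introduction} \label{section_intro}

Let $X$ be a projective curve over an algebraically closed field~$k$. The curve
may be reducible and nonreduced. Consider a pure one-dimensional sheaf $F$ on
$X$ with $\chi(F) = 0$. It is called \textit{semistable} if $\chi(A) \le 0$ for
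all subsheaves $A \subset F$, and \textit{stable} if the inequality is strict
whenever $A \ne 0, F$. These conditions involve no polarization. Semistable
sheaves with $\chi = 0$ form an algebraic stack~$\cM(X)$. The inverse of the
determinant of cohomology on $\cM(X)$ has a canonical section~$\theta$, whose
zero locus
$$
\Theta = \{F \in \cM(X) \mid H^0(F) \ne 0\}
$$
is the \textit{theta locus}.

A sheaf without cohomology is automatically semistable. One may ask whether the
converse holds up to deformation, that is, whether $\Theta$ contains no
irreducible component of~$\cM(X)$. A positive answer is needed for the theta
divisor to remain a divisor when a smooth curve degenerates to~$X$. The most
degenerate cases occur naturally: the fibers of the Hitchin map, for instance,
consist of sheaves of arbitrary local type on multiple curves.

The next theorem collects the cases in which, to our knowledge, the answer was
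known. It is not used below.

\begin{theorem} \label{known}
The locus $\Theta$ is nowhere dense in the open substack of $\cM(X)$ formed by
the following sheaves:

\textup{(a) (see \cite{Lau}, \cite{Sun})} vector bundles, if $X$ is smooth;

\textup{(b) (see \cite{Sou}, \cite{Est})} torsion-free sheaves of rank one, if
$X$ is integral;

\textup{(c) (see \cite[Lemma~2.1]{Bea1}, \cite{Al}, and also \cite{Cap})}
torsion-free sheaves of rank one, if $X$ is nodal;

\textup{(d) (see \cite{NN})} line bundles, if $X$ is an effective exceptional
cycle on a good resolution of a complex normal surface singularity whose link
is a rational homology sphere.
\end{theorem}

We call $X$ \textit{generically planar} if the maximal ideal of $\cO_{X,\eta}$
is principal for each generic point $\eta$ of~$X$. Equivalently, the embedding
dimension of $X$ is at most two at all but finitely many closed points. Every
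reduced curve is generically planar, whatever its singularities, and so is
every curve on a smooth surface, whatever the multiplicities of its components.

A subsheaf $A$ of a pure sheaf $F$ is \textit{saturated} if $F/A$ is pure. It
is \textit{characteristic} if, in addition, it is preserved by the sheaf of
algebras $\sEnd(F)$. On a generically planar curve, $F$ has only finitely many
characteristic subsheaves (Lemma~\ref{finite}). For example, if $X$ is reduced,
then each of them consists of all local sections of $F$ supported on a given
union of components. For $F \ne 0$ we put
$$
m(F) = \max \{\chi(A) \mid A \text{ is a nonzero characteristic subsheaf of }
F\}.
$$

A \textit{family of twists} of $F$ is a sheaf on $X \times T$, where $T$ is a
smooth irreducible variety, that is locally isomorphic to the pullback of $F$
and has $F$ among its fibers~$F_t$. The family is \textit{complete} if the
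Kodaira--Spencer map from the tangent space of $T$ at $t$ to $H^1(\sEnd(F_t))$
is surjective for all~$t$. Complete families always exist
(Lemma~\ref{existence}). Since $F_t$ is locally isomorphic to~$F$, twisting
changes neither the support of a sheaf nor any of its other local invariants.

Our main result determines the cohomology of a general twist.

\begin{theorem} \label{main}
Let $F \ne 0$ be a pure sheaf on a generically planar curve, and let
$\{F_t\}_{t \in T}$ be a complete family of twists of~$F$. Then:

\textup{(a)} $h^0(F_t) = \max\{0, m(F)\}$ for general $t \in T$;

\textup{(b)} for each $h \ge 1$, every component of the set
$\{t \in T \mid h^0(F_t) \ge h\}$ has codimension at least $h - m(F)$;

\textup{(c)} if $\chi(F) = 0$ and $\chi(A) < 0$ for all characteristic
subsheaves $A \ne 0, F$, then the zero scheme of $\theta$ on $T$ is a reduced
\textup{(}possibly empty\textup{)} divisor, and $h^0(F_t) = 1$ on a dense open
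subset of it.
\end{theorem}

A sheaf $F$ is \textit{generically cyclic} if its stalks at the generic points
of $X$ are cyclic modules. Line bundles have this property, as do torsion-free
sheaves of rank one on reduced curves. Such a sheaf can be kept fixed and
tensored with a general vector bundle of any prescribed rank.

\begin{theorem} \label{cyclic}
Let $F$ be a generically cyclic pure sheaf on a generically planar curve, and
let $\{W_t\}_{t \in T}$ be a complete family of twists of a vector bundle $W$
of rank $r \ge 1$. Then for general $t \in T$ we have
$$
h^0(W_t \otimes F) = \max \{\chi(W \otimes A) \mid A \text{ is a saturated
subsheaf of } F\}.
$$
\end{theorem}

In particular, a general deformation $L_t$ of a line bundle $L$ satisfies
$h^1(L_t) = \max_Y (-\chi(L|_Y))$, where $Y$ runs over all subcurves of~$X$,
including the empty one. For the curves of Theorem~\ref{known}(d), this formula
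is due to Nagy and N\'emethi~\cite{NN}.

These theorems answer the question above for generically planar curves.

\begin{corollary} \label{theta}
Let $X$ be a generically planar curve.

\textup{(a)} For a pure sheaf $F$ with $\chi(F) = 0$, the following are
equivalent: a general twist of $F$ in a complete family has no cohomology; such
a twist is semistable; $\chi(A) \le 0$ for all characteristic subsheaves
$A \subset F$.

\textup{(b)} The locus $\Theta$ contains no irreducible component of~$\cM(X)$.

\textup{(c)} On the open substack $\cJ(X) \subset \cM(X)$ of generically cyclic
sheaves, $\Theta$ is an effective Cartier divisor.
\end{corollary}

Part~(c) also excludes embedded components. It applies to the compactified
Jacobian of degree $g-1$, regarded as a stack, of an arbitrary reduced curve of
arithmetic genus~$g$.

Now let $S$ be a smooth quasi-projective surface. For an effective divisor
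$D \subset S$ with projective support, let $\cM_D$ be the locus of semistable
sheaves on $S$ with $\chi = 0$ and Fitting support~$D$. Consider a finite type
scheme $B$ parametrizing such divisors, such as a linear system, and the
corresponding support morphism $f \colon \cM \to B$ with fibers~$\cM_D$. If $S$
is the total space of a line bundle on a smooth projective curve and $B$ is the
space of spectral curves, then $f$ is the Hitchin map (see~\cite{BNR},
\cite{Sim}).

\begin{corollary} \label{surface}
\textup{(a)} For every $D$, the locus $\Theta$ contains no irreducible
component of~$\cM_D$.

\textup{(b)} If $f$ is flat and its fibers have no embedded points, then
$\Theta \subset \cM$ is an effective Cartier divisor that is flat over~$B$.
\end{corollary}

The hypotheses of~(b) hold whenever $\cM$ and $B$ are smooth and $f$ is
equidimensional. Theorem~\ref{main} also applies to sheaves of any Euler
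characteristic.

\begin{corollary} \label{natural}
Let $X$ be a generically planar curve with an ample globally generated line
bundle $\cO(1)$, and let $F$ be a pure sheaf that is semistable with respect
to~$\cO(1)$. Then a general twist $F_t$ in a complete family satisfies
$h^0(F_t(n)) \cdot h^1(F_t(n)) = 0$ for all $n \in \mathbb Z$.
\end{corollary}

Finally, the bound on the embedding dimension cannot be relaxed. Thus for
arbitrary curves the answer to our question is negative, even for stable line
bundles.

\begin{theorem} \label{sharp}
Let $k = \mathbb C$.

\textup{(a)} There is an irreducible curve $X$, of embedding dimension three at
a general point, with a stable line bundle $F \in \cM(X)$ such that $\Theta$
contains an open neighborhood of~$F$.

\textup{(b)} There is a stable sheaf with $\chi = 0$ on a curve in a smooth
threefold such that every member of every family of its twists has a nonzero
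section.
\end{theorem}

\begin{remark}
Part~(b) shows that Theorem~\ref{main} fails for curves in smooth threefolds.
We do not know whether Corollary~\ref{theta}(b), which allows the local type of
a sheaf to change, holds for all such curves.
\end{remark}

\begin{remark}
The first-order computation in \S\,\ref{section_pairs} is the classical Petri
argument. Counting pairs consisting of a line bundle and a section, subcurve by
subcurve, is the method of \cite{Cap} and~\cite{NN}. For nilpotent Higgs
bundles, a finite set of canonical subsheaves was used by Bozec~\cite{Boz} to
test the semistability of components of the nilpotent cone. Here we attach to a
section the subsheaf that it generates under all local endomorphisms. There are
finitely many such subsheaves and each of them deforms together with~$F$, so no
analysis of the singularities of $X$ or $F$ is needed.
\end{remark}

We fix notation in \S\,\ref{section_notation}. In
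\S\,\ref{section_reformulation} we derive Theorems~\ref{main} and~\ref{cyclic}
from a single statement on modules over a sheaf of algebras
(Theorem~\ref{general}). The two tools for its proof, complete families and the
scheme of sections, are the subject of
\S\S\,\ref{section_families}--\ref{section_pairs}. The proof itself is given in
\S\,\ref{section_proof}, and the corollaries are deduced in
\S\,\ref{section_corollaries}. The examples of Theorem~\ref{sharp} are
constructed in \S\,\ref{section_examples}.

\section{Conventions and notation} \label{section_notation}

The field $k$ is algebraically closed, and its characteristic is arbitrary
except in \S\,\ref{section_examples}. A \textit{curve} is a projective
$k$-scheme of pure dimension one without embedded points. Sheaves are coherent,
and the word `locally' refers to the Zariski topology. Points of parameter
spaces are closed points. A property holds for a \textit{general} point if it
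holds on a dense open subset.

A sheaf on a curve is \textit{pure} if it has no nonzero subsheaf with finite
support; the zero sheaf counts as pure. For a pure sheaf $F$, taking stalks
identifies the saturated subsheaves of $F$ with the collections of submodules
of the modules $F_\eta$, one for each generic point~$\eta$. The
\textit{saturation} of a subsheaf is the saturated subsheaf with the same
generic stalks.

For an ample line bundle $\cO(1)$ write $\chi(F(n)) = d(F)n + \chi(F)$. A pure
sheaf $F$ is \textit{semistable with respect to} $\cO(1)$ if
$\chi(A) d(F) \le \chi(F) d(A)$ for all $A \subset F$.

Notation:

$H^i(F)$ is the $i$th cohomology space of a sheaf $F$ on the curve;

$h^i(F)$ is the dimension of $H^i(F)$;

$\Tan_z Z$ is the Zariski tangent space of a scheme $Z$ at a point~$z$;

$k[\varepsilon]$ is the ring of dual numbers;

$F \boxtimes \cO_T$ is the pullback of a sheaf $F$ from $X$ to $X \times T$.

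\section{Reformulation in terms of sheaves of algebras}
\label{section_reformulation}

Let $X$ be any curve and let $\cR$ be a coherent sheaf of associative unital
$\cO_X$-algebras. Let $T$ be a smooth irreducible variety and let $\cP$ be a
right $(\cR \boxtimes \cO_T)$-module that is locally free of rank one. Write
$P_t$ for its fibers and put $\cR_t = \sEnd_{\cR}(P_t)$.

A vector $v \in \Tan_t T$ gives a deformation of $P_t$ over $k[\varepsilon]$.
This deformation is trivial on the members $U_i$ of an open cover of~$X$, with
transition maps $1 + \varepsilon a_{ij}$, where
$a_{ij} \in \cR_t(U_i \cap U_j)$. The class of the cocycle $(a_{ij})$ is the
value at $v$ of the Kodaira--Spencer map
$$
\kappa_t \colon \Tan_t T \to H^1(\cR_t).
$$

\begin{dfn}
The pair $(T, \cP)$ is a \textit{complete family for} $\cR$ if all the maps
$\kappa_t$ are surjective and $P_{t_0} \simeq \cR$ for some $t_0 \in T$.
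\end{dfn}

Fix a complete family. For a left $\cR$-module $A$ put
$$
\widetilde A = \cP \otimes_{\cR \boxtimes \cO_T} (A \boxtimes \cO_T),
\qquad A_t = P_t \otimes_{\cR} A.
$$
Then $A_t$ is a left $\cR_t$-module, and the functors $A \mapsto \widetilde A$
and $A \mapsto A_t$ are exact. The sheaf $\widetilde A$ is locally isomorphic
to $A \boxtimes \cO_T$, hence flat over~$T$. As $T$ is connected, we get
\begin{equation} \label{chi}
\chi(A_t) = \chi(A) \quad \text{for all } t \in T.
\end{equation}

\begin{theorem} \label{general}
Let $F \ne 0$ be a left $\cR$-module that is pure as a sheaf on~$X$. Assume
that the set $\Lambda$ of saturated $\cR$-submodules of $F$ is finite, and put
$m = \max\{\chi(A) \mid A \in \Lambda,\ A \ne 0\}$. Let $(T, \cP)$ be a
complete family for~$\cR$. Then assertions \textup{(a)--(c)} of
Theorem~\textup{\ref{main}} hold for the sheaves $F_t$, with $m$ in place of
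$m(F)$ and the elements of $\Lambda$ in place of the characteristic subsheaves.
\end{theorem}

Generic planarity enters only through the following lemma.

\begin{lemma} \label{finite}
Let $F$ be a pure sheaf on a generically planar curve.

\textup{(a)} The sheaf $F$ has finitely many characteristic subsheaves.

\textup{(b)} If $F$ is generically cyclic, then it has finitely many saturated
subsheaves.
\end{lemma}

\begin{proof}
Let $\eta$ be a generic point. The ring $\cO_{X,\eta}$ is Artinian local with
principal maximal ideal, so its ideals are the finitely many powers of the
maximal ideal. Hence a cyclic module has finitely many submodules, which
gives~(b). Over such a ring, $F_\eta$ is a direct sum of cyclic modules
$M_1, \ldots, M_l$. The projections onto the summands belong to
$\End(F_\eta) = \sEnd(F)_\eta$. A submodule invariant under all endomorphisms
is therefore a direct sum of submodules of the $M_i$. This gives~(a).
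\end{proof}

Let us deduce Theorem~\ref{main} from Theorem~\ref{general}. Take
$\cR = \sEnd(F)$. A family of twists $\mathcal F$ gives the module
$\cP = \sHom(F \boxtimes \cO_T, \mathcal F)$, which is locally free of rank
one. Evaluation identifies $\widetilde F$ with $\mathcal F$, and
$\cR_t = \sEnd(F_t)$. The two Kodaira--Spencer maps are given by the same
cocycles. Thus complete families of twists of $F$ are the same as complete
families for~$\cR$. The set $\Lambda$ consists of the characteristic subsheaves
and is finite by Lemma~\ref{finite}(a).

For Theorem~\ref{cyclic}, we may assume $F \ne 0$. Take $\cR = \sEnd(W)$,
acting on $W \otimes F$ through the first factor. The family $\{W_t\}$ gives a
complete family for~$\cR$, and $(W \otimes F)_t = W_t \otimes F$. At a generic
point, $\cR$ is the algebra of $r \times r$ matrices over $\cO_{X,\eta}$ acting
on $F_\eta^{\oplus r}$. Its submodules are the modules $M^{\oplus r}$ with
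$M \subset F_\eta$. Hence $\Lambda$ consists of the sheaves $W \otimes A$ with
$A$ saturated in~$F$. It is finite by Lemma~\ref{finite}(b), and assertion~(a)
of Theorem~\ref{general} is the required formula.

\section{Existence of complete families} \label{section_families}

The construction in this section is the usual one by means of a Quot scheme
(see \cite[\S\,2.2]{HL} for Quot schemes and their infinitesimal study).

\begin{lemma} \label{existence}
A complete family exists for every $\cR$. In particular, every pure sheaf has a
complete family of twists.
\end{lemma}

\begin{proof}
Fix an ample line bundle $\cO(1)$ and choose $n$ such that $\cR(n)$ is globally
generated and $H^1(\cR(n)) = 0$. We obtain a surjection of right modules
$V = \cR(-n)^{\oplus N} \to \cR$. The quotients of $V$ that are $\cR$-modules
and have the Hilbert polynomial of $\cR$ form a closed subscheme $Q$ of a Quot
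scheme. Let $\cP$ be the universal quotient on $X \times Q$.

Suppose that $P_q$ is locally free of rank one over~$\cR$. Lift a local
generator to a local section of~$\cP$. The resulting map
$\cR \boxtimes \cO_Q \to \cP$ is an isomorphism near the point in question, by
Nakayama's lemma and the flatness of $\cP$ over~$Q$. Since $X$ is proper, $\cP$
is locally free of rank one over a neighborhood of~$q$. So the points $q$ for
which $P_q$ is locally free of rank one and $H^1(P_q(n)) = 0$ form an open
subscheme $Q'$, which contains the initial quotient.

Let $0 \to K \to V \to P \to 0$ be a point of $Q'$. This sequence splits
locally, so the sequence
$$
0 \to \sEnd_{\cR}(P) \to P(n)^{\oplus N} \to \sHom_{\cR}(K, P) \to 0
$$
is exact. Since $H^1(P(n)) = 0$ and $X$ has dimension one, we have
$H^1(\sHom_{\cR}(K,P)) = 0$, and the connecting map
\begin{equation} \label{connecting}
\Hom_{\cR}(K,P) \to H^1(\sEnd_{\cR}(P))
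\end{equation}
is surjective.

Consider a deformation of this quotient over an Artinian local $k$-algebra, and
an extension of that algebra with one-dimensional kernel. Locally on $X$ the
deformation is a surjection of free modules, so it lifts locally. The local
liftings form a torsor under $\sHom_{\cR}(K,P)$. The vanishing of $H^1$ gives a
global lifting, and hence $Q'$ is smooth. Its tangent space at our point is
$\Hom_{\cR}(K,P)$, and the Kodaira--Spencer map is~(\ref{connecting}) up to
sign. It remains to take for $T$ the connected component of $Q'$ containing the
initial quotient.
\end{proof}

\section{The scheme of sections} \label{section_pairs}

In this section and the next we work under the hypotheses of
Theorem~\ref{general}. Our aim here is Proposition~\ref{tangent}.

Let $A \in \Lambda$. Choose an effective Cartier divisor $D$ on $X$ such that
$H^1(A_t(D)) = 0$ for all $t \in T$. A local equation of $D$ is not a zero
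divisor on the pure sheaf~$A$. Hence there is an exact sequence of $T$-flat
sheaves
$$
0 \to \widetilde A \to \widetilde A(D) \to \widetilde A(D)|_{D \times T} \to 0.
$$
Pushing the last map forward to $T$ gives a map of vector bundles
$d_A \colon K^0 \to K^1$ whose formation commutes with any base change. Let
$Z_A$ be the closed subscheme of the total space of $K^0$ given by the equation
$d_A(s) = 0$. For a $T$-scheme $T'$, the $T$-morphisms $T' \to Z_A$ are the
sections of the pullback of $\widetilde A$ to $X \times T'$. In particular, the
points of $Z_A$ are the pairs $(t,s)$ with $s \in H^0(A_t)$. If $\chi(F) = 0$,
then the two bundles for $A = F$ have equal rank and $\theta = \det d_F$.

\begin{dfn}
A section $s \in H^0(A_t)$ is \textit{nondegenerate} if $s \notin H^0(B_t)$ for
all $B \in \Lambda$ with $B \subsetneq A$.
\end{dfn}

\begin{lemma} \label{surjective}
If $s \in H^0(A_t)$ is nondegenerate, then the map $H^1(\cR_t) \to H^1(A_t)$
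induced by $a \mapsto as$ is surjective.
\end{lemma}

\begin{proof}
At each generic point, $P_t$ is a free module of rank one. Therefore
$B \mapsto B_t$ is an isomorphism of partially ordered sets from $\Lambda$ to
the set of saturated $\cR_t$-submodules of~$F_t$. The saturation of $\cR_t s$
is thus equal to $B_t$ for some $B \in \Lambda$ with $B \subset A$. It
contains~$s$, so $B = A$. This means that $A_t/\cR_t s$ has finite support,
whence $H^1(\cR_t s) \to H^1(A_t)$ is surjective. The map
$H^1(\cR_t) \to H^1(\cR_t s)$ is surjective as well, because $H^2$ vanishes on
a curve.
\end{proof}

\begin{proposition} \label{tangent}
Let $s \in H^0(A_t)$ be nondegenerate. Then the vectors $v \in \Tan_t T$ along
which $s$ extends to first order form a subspace of codimension $h^1(A_t)$, and
$$
\dim \Tan_{(t,s)} Z_A = \dim T + \chi(A).
$$
\end{proposition}

\begin{proof}
Let $(a_{ij})$ be a cocycle representing $\kappa_t(v)$. The deformation of
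$A_t$ along $v$ has the same transition maps $1 + \varepsilon a_{ij}$ as that
of~$P_t$. Local extensions $s + \varepsilon s_i$ of $s$ can be chosen
compatible if and only if the cocycle $(a_{ij}s)$ is a coboundary. In that case
the global extensions form a torsor under $H^0(A_t)$. A tangent vector to $Z_A$
at $(t,s)$ is a vector $v$ together with such an extension. We obtain an exact
sequence
$$
0 \to H^0(A_t) \to \Tan_{(t,s)} Z_A \to \Tan_t T \to H^1(A_t),
$$
whose last map takes $v$ to $\kappa_t(v)s$. This map is surjective by
completeness and Lemma~\ref{surjective}. Both assertions follow, the second in
view of~(\ref{chi}).
\end{proof}

\section{Proof of Theorem~\ref{general}} \label{section_proof}

All three assertions come from the following estimate.

\begin{proposition} \label{estimate}
Let $h \ge 1$, and let $Y \subset T$ be an irreducible closed subvariety such
that $h^0(F_t) \ge h$ for all $t \in Y$. Then there is a nonzero
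$A \in \Lambda$ such that, for general $t \in Y$, the sheaf $A_t$ has a
nondegenerate section and
\begin{equation} \label{inequality}
h \le h^0(A_t) \le \codim_T Y + \chi(A).
\end{equation}
\end{proposition}

\begin{proof}
Consider the elements $A \in \Lambda$ such that $h^0(A_t) \ge h$ for all
$t \in Y$. The sheaf $F$ is one of them. Let $A$ be a minimal one; it is
nonzero since $h \ge 1$. For each $B \in \Lambda$ with $B \subsetneq A$, the
inequality $h^0(B_t) < h$ holds somewhere on~$Y$, hence on a dense open subset
by semicontinuity. As $\Lambda$ is finite, there is a dense open subset
$Y' \subset Y$ on which all these inequalities hold and $h^0(A_t)$ is constant.

Let $t \in Y'$. The spaces $H^0(B_t)$ with $B \subsetneq A$ are finitely many
proper subspaces of $H^0(A_t)$. The field $k$ is infinite, so there is a
nondegenerate section $s \in H^0(A_t)$.

The map $d_A$ has constant rank on the variety $Y'$. Its kernel over $Y'$ is
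therefore a vector bundle of rank $h^0(A_t)$. The total space of this bundle is
an irreducible subvariety of $Z_A$ passing through $(t,s)$. Hence
Proposition~\ref{tangent} gives
$$
\dim Y + h^0(A_t) \le \dim \Tan_{(t,s)} Z_A = \dim T + \chi(A). \qedhere
$$
\end{proof}

Assertion~(b) follows by applying~(\ref{inequality}) to each irreducible
component $Y$ of the closed set $\{t \mid h^0(F_t) \ge h\}$.

To prove~(a), let $h$ be the value of $h^0(F_t)$ for general~$t$. For all
$A \in \Lambda$ and all $t$ we have $h^0(F_t) \ge h^0(A_t) \ge \chi(A)$, so
$h \ge \max\{0,m\}$. If $h \ge 1$, then~(\ref{inequality}) with $Y = T$ gives
$h \le m$. Thus $h = \max\{0,m\}$.

Under the hypotheses of~(c) we have $m = 0$. By~(a), the section $\theta$ is
not identically zero on~$T$, so its zero scheme is a Cartier divisor. Let $Y$
be an irreducible component of this divisor, and apply
Proposition~\ref{estimate} with $h = 1$. We get
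$1 \le h^0(A_t) \le 1 + \chi(A)$, which forces $A = F$. So for general
$t \in Y$ the space $H^0(F_t)$ is spanned by a nondegenerate section~$s$, and
$h^1(F_t) = 1$.

Near such a point, suitable bases turn $d_F$ into the direct sum of an identity
matrix and a $1 \times 1$ matrix, whose entry is a local equation of the
divisor. The section $s$ extends along $v \in \Tan_t T$ exactly when the
differential of this equation vanishes on~$v$. By Proposition~\ref{tangent},
such vectors form a hyperplane. Hence the divisor is smooth at~$t$. A Cartier
divisor on a smooth variety that is smooth at a general point of each component
is reduced. This finishes the proof of Theorem~\ref{general}, and with it those
of Theorems~\ref{main} and~\ref{cyclic}.

\section{The theta locus in moduli stacks} \label{section_corollaries}

We shall use the following standard fact (see \cite[Theorem~22.5 and its
corollary]{Mat}). It is applied to stacks by passing to smooth charts.

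\begin{lemma} \label{fiberwise}
Let $R \to R'$ be a flat local homomorphism of Noetherian local rings, and let
$\mathfrak m$ be the maximal ideal of~$R$. If $u \in R'$ is not a zero divisor
in $R'/\mathfrak m R'$, then $u$ is not a zero divisor in $R'$, and $R'/uR'$ is
flat over~$R$.
\end{lemma}

\begin{proof}[Proof of Corollary~\textup{\ref{theta}}]
We may assume that all sheaves in question are nonzero.

(a) If $F_t$ has no cohomology, then each of its subsheaves has $h^0 = 0$ and
so has $\chi \le 0$; thus $F_t$ is semistable. If $F_t$ is semistable, then
$\chi(A) = \chi(A_t) \le 0$ for every characteristic subsheaf $A \subset F$.
Finally, if $m(F) \le 0$, then a general twist has $h^0 = 0$ by
Theorem~\ref{main}(a), and $h^1 = 0$ since $\chi = 0$.

(b) Let $F$ be a point of $\cM(X)$. Take a complete family of its twists and
shrink $T$ to the open subset of semistable members. We get a morphism from an
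irreducible variety to $\cM(X)$ whose image contains~$F$. By~(a), it takes a
general point to the complement of~$\Theta$. Hence this complement is dense.

(c) In a family of sheaves, the points where a fiber needs at least two
generators form a closed set. A member is generically cyclic when its part of
this set is finite. This is an open condition, so $\cJ = \cJ(X)$ is indeed open
in $\cM(X)$.

Let $\{W_t\}_{t \in T}$ be a complete family of twists of~$\cO_X$. Tensoring
with the line bundle $W_t$ or with its inverse preserves the Euler
characteristic of every sheaf, since $T$ is connected. So it preserves
semistability, and $(t, F) \mapsto (t, W_t \otimes F)$ is an automorphism of
$T \times \cJ$. Its composition with the projection is a faithfully flat
morphism
$$
\alpha \colon T \times \cJ \to \cJ, \qquad (t,F) \mapsto W_t \otimes F.
$$
By Theorem~\ref{cyclic}, the restriction of $\alpha^*\theta$ to the integral
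scheme $T \times \{F\}$ is nonzero for every point $F$ of~$\cJ$. Applying
Lemma~\ref{fiberwise} to the projection $T \times \cJ \to \cJ$, we see that
$\alpha^*\theta$ is nowhere a zero divisor. By faithful flatness, the same is
true of~$\theta$.
\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{surface}}]
(a) The local rings of $S$ at the generic points of $D$ are discrete valuation
rings, so $D$ is a generically planar curve. A sheaf $F \in \cM_D$ is
annihilated by its Fitting ideal and is therefore a sheaf on~$D$. The Fitting
ideal depends only on the local isomorphism class, so all semistable twists of
$F$ lie in~$\cM_D$. As in the proof of Corollary~\ref{theta}(b), it follows
that $F$ lies in the closure of $\cM_D \setminus \Theta$.

(b) By~(a) and the absence of embedded points, $\theta$ is not a zero divisor
on any fiber of~$f$. It remains to apply Lemma~\ref{fiberwise}.
\end{proof}

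\begin{proof}[Proof of Corollary~\textup{\ref{natural}}]
Assume $F \ne 0$, and let $n_0$ be the largest integer with
$\chi(F(n_0)) \le 0$. For each $n$ the sheaf $F(n)$ is semistable with respect
to $\cO(1)$, and $\{F_t(n)\}$ is a complete family of its twists. Since
$0 \le d(A) \le d(F)$ for $A \subset F$, semistability gives
$$
\chi(A(n_0)) \le 0, \qquad \chi(A(n_0+1)) \le \chi(F(n_0+1)).
$$
By Theorem~\ref{main}(a), we have $h^0(F_t(n_0)) = 0$ and
$h^1(F_t(n_0+1)) = 0$ for general~$t$.

Choose a section of $\cO(1)$ that vanishes at no generic point of~$X$. It
defines injections $F_t(n) \to F_t(n+1)$ whose cokernels have finite support.
Hence $h^0(F_t(n))$ is nondecreasing and $h^1(F_t(n))$ is nonincreasing in~$n$.
So the former vanishes for $n \le n_0$ and the latter for $n > n_0$.
\end{proof}

\section{The case of embedding dimension three} \label{section_examples}

In this section $k = \mathbb C$, and we prove Theorem~\ref{sharp}. We need the
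following result of Raynaud.

\begin{theorem}[{\cite[\S\,3]{Ray}}] \label{raynaud}
Let $C$ be a smooth connected complex curve of genus $g \ge 2$ and let
$n \ge 2$. There is a semistable vector bundle $E$ on $C$, of rank $n^g$ and
slope $g/n$, such that $H^0(E \otimes \xi) \ne 0$ for all $\xi \in \Pic^0(C)$.
\end{theorem}

The plan is to place such a bundle in the socle of the structure sheaf of a
multiple curve. Twisting can then change it only by a line bundle.

\textit{Step}~1. \textit{The curve}. Take $g = 3$ and $n = 2$. Then $E$ has
rank $8$ and degree~$12$, so $\chi(E) = -4$. Every nonzero subsheaf of $E$ has
slope at most $3/2$, hence negative Euler characteristic.

Let $R = \mathbb C[x,y]/(x,y)^8 = R_0 \oplus \ldots \oplus R_7$, graded by
degree, and put $R' = R_1 \oplus \ldots \oplus R_6$. We have $\dim R' = 27$ and
$\dim R_7 = 8$. Fix a point $p \in C$. For a large integer $c > 0$ there is an
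injection $R_7 \otimes \cO_C(-cp) \to E$. We use it to identify the generic
stalk of $E$ with $R_7 \otimes \mathbb C(C)$.

Choose an integer $b \ge 1$ with $29b \ge c$, and put
$$
e = 28b + 4, \qquad L = \cO_C((27b+6)p), \qquad I = E \otimes L^{-1}.
$$
Consider the subsheaf
$$
\mathcal B = \cO_C \oplus \bigl(R' \otimes \cO_C(-ep)\bigr) \oplus I
$$
of the constant sheaf of algebras $R \otimes \mathbb C(C)$. The last two
summands annihilate~$I$. The product of the middle summand with itself lies in
$(R' \oplus R_7) \otimes \cO_C(-2ep)$. This is contained in $\mathcal B$,
because $I$ contains $R_7 \otimes \cO_C(-(c + 27b + 6)p)$ and
$2e \ge c + 27b + 6$. Thus $\mathcal B$ is a sheaf of commutative
$\cO_C$-algebras.

Put $X = \Spec_C \mathcal B$. This is an irreducible curve with
$X_{\mathrm{red}} = C$. Over a dense open subset of $C$ it is isomorphic to the
product with $\Spec R$, so its embedding dimension at a general point is three.

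\textit{Step}~2. \textit{The line bundle}. Let $F$ be the pullback of $L$
to~$X$. As an $\cO_C$-module,
$$
F = L \oplus \cO_C((2-b)p)^{\oplus 27} \oplus E,
$$
whence $\chi(F) = (27b+4) - 27b - 4 = 0$.

Let $A \ne 0, F$ be a subsheaf of $F$ on $X$, and let $\eta$ be the generic
point. If $A_\eta = F_\eta$, then $F/A$ is nonzero and has finite support, so
$\chi(A) < 0$. Otherwise $A_\eta$ lies in the unique maximal submodule of the
cyclic module $F_\eta$. Then $A \subset \cO_C((2-b)p)^{\oplus 27} \oplus E$.
Both summands are semistable bundles of slope less than $2 = g-1$, so again
$\chi(A) < 0$. Hence $F$ is stable.

\textit{Step}~3. \textit{Its deformations}. The line bundles $G$ on $X$ with
$\deg G|_C = \deg L$ form an open substack of the stack of all sheaves on~$X$.
For such a bundle, $G|_C \simeq L \otimes \xi$ with $\xi \in \Pic^0(C)$. The
ideal $I \subset \cO_X$ is annihilated by the nilradical, so $G$ contains the
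subsheaf
$$
I \otimes_{\cO_X} G \simeq I \otimes_{\cO_C} G|_C \simeq E \otimes \xi.
$$
By Theorem~\ref{raynaud} we have $H^0(G) \ne 0$. Thus every point in an open
neighborhood of $F$ in $\cM(X)$ belongs to~$\Theta$, which proves
Theorem~\ref{sharp}(a).

\textit{Step}~4. \textit{Passage to a threefold}. The algebra $\mathcal B$
contains the subalgebra
$$
\mathcal B' = \bigoplus_{j=0}^{7} R_j \otimes \cO_C(-jep),
$$
which has the same generic stalk. The curve $X' = \Spec_C \mathcal B'$ is an
infinitesimal neighborhood of the zero section in the total space of
$\cO_C(ep)^{\oplus 2}$, a smooth threefold. Let $F'$ be the sheaf $F$ regarded
as a $\mathcal B'$-module. The argument of Step~2 uses only the
$\cO_C$-module structure and the generic stalk, so $F'$ is stable.

A local $\mathcal B'$-linear endomorphism of $F'$ is $\mathcal B$-linear at the
generic point, hence $\mathcal B$-linear by purity. Therefore
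$\sEnd(F') = \mathcal B$. As in \S\,\ref{section_reformulation}, a family of
twists of $F'$ is then a family of line bundles on $X$ with a connected base,
containing~$F$. By Step~3, all its members have nonzero sections. This proves
Theorem~\ref{sharp}(b).

\end{document}
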